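\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\del}{\partial}
\renewcommand{\Im}{\operatorname{Im}}

\title{Divergence of the Quark Number Susceptibility\\
with Finite Chemical Potential and Magnetic Field\\ in Holographic QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine where the quark number susceptibility of chirally symmetric probe
flavor branes diverges at finite temperature, chemical potential and magnetic
field. We keep the full Dirac-Born-Infeld and Chern-Simons actions, allow a
general black brane background, and take the momentum $k$ along the field.
We show that there is a sharp critical chemical potential $\mu_c(T,B)$, and give
an explicit necessary and sufficient condition for it to be finite. Below $\mu_c$
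the homogeneous state is unique, $\chi_q(k)$ has no real pole, and $\chi_q(0)$
exceeds the lowest Landau level value. Above $\mu_c$ every homogeneous state has
infinitely many real poles in $\chi_q(k)$ and exponentially growing modes.
Hence no stable homogeneous state of these branes is a critical end point. In
particular, the known magnetic transition of the D4/D8 model and its end point
lie inside the unstable region. For this model we obtain the threshold magnetic
field and the low temperature limit of $\mu_c$ as algebraic numbers.
\end{abstract}

\section{Introduction}

It is still not known whether the phase diagram of QCD contains a critical end
point (CEP). The quark number susceptibility $\chi_q$ diverges at such a
point~\cite{SRS}. A rapid growth of $\chi_q$ in a model is therefore often taken
as a sign that a CEP is near.

Kim, Matsuo, Sim, Takeuchi and Tsukioka~\cite{KMSTT} calculated $\chi_q$
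holographically in two situations: with a chemical potential $\mu$ and no magnetic
field, and with a magnetic field $B$ on D7-branes at $\mu=0$. In both they found
that $\chi_q/T^2$ grows at low temperature, and they related this growth to a CEP.
Their expressions are finite at all $T>0$. They asked whether the behavior is
universal, and they set up, without solving, the D4/D8 problem, in which the
Chern-Simons (CS) term matters.

Two kinds of holographic CEP are relevant here. In Einstein-Maxwell-dilaton models
a CEP arises from the backreaction on a running scalar~\cite{DGR}; see
\cite{JJMP,LZLC} for recent numerical studies. The second kind is generated by
the flavor gauge field itself, through the anomaly. In the chirally symmetric
phase of the D4/D8 model~\cite{SS,BLL}, Lifschytz and Lippert~\cite{LL} found
numerically a first order transition to a state resembling the lowest Landau level
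(LLL). Preis, Rebhan and Schmitt~\cite{PRS} studied it at fixed $\mu$ and found that
it ends at a critical point. This appears to realize the expectation
of~\cite{KMSTT} in a top-down model.

The CS term can also cause helical instabilities~\cite{NOP,OP}, which may hide the
CEP of models fitted to lattice data~\cite{DJJP}. A magnetic field, however, was
found to suppress these instabilities, both in the confined phase~\cite{BPZ} and in
the chirally symmetric phase~\cite{FM}. So these results do not settle the
stability of the magnetic transition.

In this paper we treat $T$, $\mu$ and $B$ together, for a general probe action of
Dirac-Born-Infeld (DBI) and CS type. We consider the static susceptibility
$\chi_q(k)$ at momentum $k$ along the field. The model is specified by a constant
$\beta=N_cN_fB/(2\pi^2)$ and functions $G$, $f$, $h$ of a radial coordinate $u$,
which are defined in section~\ref{sec:action}. Put
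\begin{equation}
\Theta=\sup_{u>u_T}\frac{\beta\,(u-u_T)}{\sqrt{f\,G}},\qquad
\frac1{\chi_0}=\int_{u_T}^\infty\frac{\dd u}{\sqrt G},
\label{Theta}
\end{equation}
where $u_T$ is the horizon. Here $\chi_0$ is the susceptibility at $\mu=0$ without
the CS term, which is the quantity computed for D7-branes in~\cite{KMSTT}.
We prove that for $T>0$ and $\beta>0$ there is a number $\mu_c(T,B)\in(0,\infty]$,
\emph{finite if and only if $\Theta>1$}, with the following properties.
\begin{itemize}
\item[(i)] For $0\le\mu\le\mu_c$ there is exactly one homogeneous solution. Its
susceptibility has no pole at real $k$, no longitudinal mode grows, and
\begin{equation}
\beta\coth\frac{\beta}{\chi_0}\ \le\ \chi_q(0)\ <\ \infty .
\label{bound}
\end{equation}
\item[(ii)] For $\mu>\mu_c$, every homogeneous solution has a susceptibility with
infinitely many simple poles $0<k_1<k_2<\cdots$. For every $k>k_1$ it has an
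exponentially growing mode.
\end{itemize}
The left side of (\ref{bound}) exceeds both $\chi_0$ and the LLL value $\beta$.
The growth of $\chi_q/T^2$ under a magnetic field is thus universal on the stable
branch. However, $\chi_q(0)$ never diverges there. The transition
of~\cite{LL,PRS} connects two unstable states.

The mechanism is that the CS term drives the radial electric field beyond its DBI
critical value, so that the open string metric~\cite{SW} acquires an ergoregion.
The instability of ergoregions is well known in general
relativity~\cite{Friedman,GHIW}, and we owe the idea to that work, although we
give a direct proof. The factor which changes sign in the ergoregion appears in the
fluctuation equations of~\cite{FM}. That paper does not discuss the change of sign
and does not perturb the charge density.

\section{Flavor brane action and quark number susceptibility}
\label{sec:action}

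We take a fixed background
\begin{equation}
\dd s^2=-g_t(u)\,\dd t^2+g_x(u)\,\dd\vec x^{\,2}+g_u(u)\,\dd u^2 ,
\end{equation}
with the boundary at $u=\infty$. The left-handed flavor branes have the action
\begin{equation}
S_{\rm L}=-\int\dd^5x\,V(u)\sqrt{-\det\big(g+\zeta(u)F\big)}+S_{\rm CS},
\end{equation}
where $V$ and $\zeta$ are positive. They contain the tension, the dilaton and the
volume of any wrapped cycle. In the chirally symmetric phase the right-handed
branes are a decoupled mirror image. It is therefore enough to treat one stack. We
double its normalization so that its charge is the total quark number. All flavors
have the same electric charge, which we absorb in $B$.

We set $F_{xy}=B>0$ and let $A_t$, $A_z$, $A_u$ depend on $(t,z,u)$. We call this
the longitudinal sector. It decouples from $A_x$ and $A_y$ by rotational symmetry.
Choosing the radial coordinate so that $g_tg_u=\zeta^2$, we obtain
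\begin{align}
{\cal L}&=-\sqrt G\,\sigma+\frac\beta2\big(A_tF_{uz}+A_uF_{zt}+A_zF_{tu}\big),
\label{Lag}\\
\sigma^2&=1-F_{ut}^2+fF_{uz}^2-\frac hf F_{zt}^2 ,\nonumber
\end{align}
with
\begin{equation}
f=\frac{g_t}{g_x},\qquad h=\frac{\zeta^2}{g_x^2},\qquad
G=V^2\zeta^2g_x^3\,(1+hB^2).
\end{equation}

We make the following assumptions. The functions $G$, $f$, $h$ are real analytic
on $[u_T,\infty)$, and $G$ and $h$ are positive. The blackening factor has a simple
zero at $u_T$, satisfies $f'\ge0$, and tends to one at the boundary. The temperature
is then $4\pi T=f'/\sqrt h\,|_{u_T}$. At large $u$,
\begin{equation}
G\simeq{\rm const}\times u^{2p},\qquad h={\cal O}(u^{-\gamma}),\qquad
p>1,\quad\gamma>2 .
\label{UV}
\end{equation}
The D3/D7 model has $(p,\gamma)=(3,4)$ and the D4/D8 model has $(5/2,3)$.

It is convenient to use the first order form of a three dimensional gauge theory
with a CS term~\cite{DJ}. We define
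\begin{equation}
S=\frac{\sqrt G}{\sigma},\qquad Q=SF_{ut},\qquad J=SfF_{uz},\qquad
R=S\frac hfF_{zt} .
\label{QJR}
\end{equation}
These satisfy $S^2=G+Q^2-J^2/f+fR^2/h$. The equations of motion of (\ref{Lag}) are
\begin{subequations}\label{eom}
\begin{align}
\del_uJ+\del_tR&=\beta F_{ut},\\
\del_uQ+\del_zR&=\beta F_{uz},\\
\del_zJ-\del_tQ&=\beta F_{zt}.\label{eom3}
\end{align}
\end{subequations}

The quark number density $n$ is the boundary value of $Q$. This is the conserved
vector current when the axial source vanishes~\cite{BPZ}. We use only the equations
of motion below, so the ambiguity in the boundary terms of the free energy discussed
in~\cite{PRS} plays no role. A static source $\delta\mu\,\ee^{ikz}$ for $A_t$
induces a density $\chi_q(k)\,\delta\mu\,\ee^{ikz}$. In terms of the retarded Green
function, $\chi_q(k)=-G_{t\,t}(\omega=0,k)$. The usual susceptibility is
$\chi_q(0)=\del n/\del\mu$.

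\section{Charged background under magnetic field}
\label{sec:bg}

For a homogeneous static solution $R=0$. Regularity at the horizon requires
$A_t=J=0$ there, so that $J=\beta A_t$. The equations become~\cite{BLL,LL}
\begin{equation}
J'=\beta\,\del_QS=\frac{\beta Q}{S},\qquad
Q'=-\beta\,\del_JS=\frac{\beta J}{fS},\qquad
S^2=G+Q^2-\frac{J^2}{f}.
\label{bg}
\end{equation}
There is one regular solution for each horizon charge $Q_h=Q(u_T)$; see
appendix~\ref{app:A}. It has $\mu=J(\infty)/\beta$ and $n=Q(\infty)$. The solution
with $Q_h=0$ is trivial, and reversing the sign of $Q_h$ reverses that of $\mu$.
We take $Q_h>0$, so that $Q$ and $J$ increase with $u$.

The combination $\Delta=Q^2-J^2/f$ obeys
\begin{equation}
\Delta'=\frac{J^2f'}{f^2}\ge0,\qquad\Delta(u_T)=Q_h^2 .
\label{Delta}
\end{equation}
Hence $S^2=G+\Delta>G$. It follows that $(Q,J)$ is bounded by the solution of the
linear system in which $S$ is replaced by $\sqrt G$. Since $1/\sqrt G$ is integrable,
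the solution exists for all $u$, has finite boundary values, and depends continuously
on $Q_h$. It also satisfies
\begin{equation}
J\le C\,Q_h\min(u-u_T,1),
\label{Jbound}
\end{equation}
with $C$ independent of $Q_h$.

The radial electric field is $E=A_t'=Q/S$, and
\begin{equation}
1-E^2=\frac{G-J^2/f}{S^2}.
\label{E}
\end{equation}
We call a solution \emph{subcritical} if $E\le1$ everywhere, that is, if
$J\le W\equiv\sqrt{fG}$. Otherwise we call it \emph{supercritical}. The action remains
real for $E>1$ because of the term $fF_{uz}^2$ in $\sigma^2$. The open string metric
has ${\cal G}_{tt}=-g_t(1-E^2)$, so the region $E>1$ is an ergoregion. Since $E<1$ at
the horizon and $E\to0$ at the boundary, this region is separated from both.

We will repeatedly need the second derivatives of $S$,
\begin{equation}
a\equiv\beta\del_Q^2S=\beta\frac{G-J^2/f}{S^3},\qquad
c\equiv\beta\del_Q\del_JS=\frac{\beta QJ}{fS^3},\qquad
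d\equiv-\beta\del_J^2S=\beta\frac{G+Q^2}{fS^3}.
\label{acd}
\end{equation}
The function $d$ is always positive, while $a$ has the sign of $1-E^2$.

\subsection{Comparison of solutions}

Let $(Q_1,J_1)$ be subcritical and let $(Q_2,J_2)$ be any other solution with positive
horizon charge. We show that for $u_T<u\le\infty$,
\begin{equation}
{\rm sign}(J_2-J_1)={\rm sign}(Q_2-Q_1)={\rm sign}(Q_{h2}-Q_{h1}).
\label{comp}
\end{equation}

At fixed $u$, join the two points by the path
$(Q_1,J_1)\to(Q_2,J_1)\to(Q_2,J_2)$. On the first leg $G-J_1^2/f\ge0$, so
$S\ge Q>0$ and $a\ge0$. On the second leg $S^2$ is monotonic and positive at both
ends. Subtracting the equations (\ref{bg}) gives
\begin{align}
(J_2-J_1)'&=\bar c_2\,(J_2-J_1)+\bar a_1\,(Q_2-Q_1),\nonumber\\
(Q_2-Q_1)'&=\bar d_2\,(J_2-J_1)-\bar c_1\,(Q_2-Q_1),
\end{align}
where a bar with subscript $i$ denotes the average over the $i$-th leg.

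The functions $\bar c_1$ and $\bar c_2$ are integrable on $[u_T,\infty)$, so
integrating factors with finite positive limits remove them. What remains is a system
$X'=\alpha_1Y$, $Y'=\alpha_2X$ with $X(u_T)=0$. Here $\alpha_1\ge0$ and $\alpha_2>0$,
and $\alpha_1>0$ near the horizon. If $Y(u_T)>0$, then $X$ and $Y$ are positive for
$u>u_T$ and never decrease. The case $Y(u_T)<0$ follows by linearity. This proves
(\ref{comp}). Note that only one of the two solutions had to be subcritical.

\subsection{Critical chemical potential}

By (\ref{Jbound}), solutions with small $Q_h$ are subcritical. By (\ref{comp}), any
solution with smaller $Q_h$ than a subcritical one is subcritical. The condition
$J\le W$ is closed. The subcritical solutions are therefore exactly those with
$Q_h\le Q_c$, for some $Q_c\in(0,\infty]$.

We define $\mu_c$ and $n_c$ as the values of $\mu$ and $n$ at $Q_c$. By (\ref{comp}),
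$\mu$ and $n$ increase strictly on $[0,Q_c]$. Comparison with the solution at $Q_c$ shows
that every supercritical solution has $\mu>\mu_c$ and $n>n_c$. Thus for
$\mu\le\mu_c$ there is exactly one solution, and it is subcritical. For $\mu>\mu_c$
all solutions are supercritical.

It remains to decide when $Q_c$ is finite. Suppose $\Theta\le1$, and suppose that
$E$ first reaches one at $u_1$. Then
\begin{equation}
J(u_1)=\beta\int_{u_T}^{u_1}E\,\dd u<\beta(u_1-u_T)\le W(u_1),
\end{equation}
which contradicts (\ref{E}). So $E<1$ for all solutions, and $Q_c=\infty$.

In the other direction, $S^2\le G+Q^2$ and $Q\ge Q_h$ give
\begin{equation}
J(u)\ge\beta\int_{u_T}^u\frac{Q_h\,\dd v}{\sqrt{G(v)+Q_h^2}}
\ \longrightarrow\ \beta(u-u_T)\qquad(Q_h\to\infty).
\label{Jlow}
\end{equation}
If $\Theta>1$, the limit exceeds $W(u)$ at some $u$, so $Q_c<\infty$. The same
inequality shows that $\mu\to\infty$ as $Q_h\to\infty$. Hence solutions exist for all
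$\mu$, and $\mu_c$ is finite exactly when $\Theta>1$.

Since $\beta/\sqrt G\propto B/\sqrt{1+hB^2}$, the quantity $\Theta$ increases with $B$.
The condition $\Theta>1$ therefore reads $B>B_*(T)$, where $B_*$ may be infinite.

\section{Quark number susceptibility at finite momentum}

We perturb $(J,Q,R)$ by $(j,q,r)\,\ee^{-i\omega t+ikz}$. Equation (\ref{eom3}) gives
$r=imZ$, where
\begin{equation}
Z=kj+\omega q=-i\beta\,\delta F_{zt},\qquad m=\frac{hS}{\beta f}>0 .
\end{equation}
The other two equations become
\begin{equation}
j'=cj+aq-\omega mZ,\qquad q'=dj-cq+kmZ .
\label{lin}
\end{equation}
Complex conjugation maps $(\omega,k)$ to $(-\bar\omega,-k)$, so we take $k\ge0$.

We need two solutions $\psi=(j,q)$, which are constructed in appendix~\ref{app:A}.
Near the horizon, with $x=u-u_T$, we have $d\simeq d_0/x$ and $m\simeq m_0/x$, where
$d_0m_0=(4\pi T)^{-2}$. The incoming solution~\cite{SonS} is
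\begin{equation}
\psi_{\rm in}=x^{-i\omega/4\pi T}
\left[\left(-\omega\,\frac{km_0+i/4\pi T}{d_0+k^2m_0},\ 1\right)+{\cal O}(x)\right].
\label{in}
\end{equation}
The source-free solution $\psi_{\rm b}$ has $Z={\cal O}(u^{1-p})$ and $q\to1$ at the
boundary.

The system (\ref{lin}) is traceless, so the Wronskian
\begin{equation}
D(\omega,k)=[\psi_{\rm in},\psi_{\rm b}],\qquad[\psi_1,\psi_2]\equiv j_1q_2-q_1j_2,
\end{equation}
is independent of $u$. It is analytic for $k>0$ and $\Im\omega>-2\pi T$, and its zeros
are the quasinormal modes.

At $\omega=0$ we have $j=\beta\,\delta A_t$, and the equations reduce to
\begin{equation}
j'=cj+aq,\qquad q'=(d+k^2m)j-cq .
\label{static}
\end{equation}
The function $D(0,k)=j_{\rm in}(\infty)$ is then analytic in $k^2$, including at $k=0$.
The susceptibility is
\begin{equation}
\chi_q(k)=\beta\,\frac{q_{\rm in}(\infty)}{j_{\rm in}(\infty)} .
\label{chi}
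\end{equation}
For $k\ne0$ the numerator is understood with its usual contact terms subtracted. These
are proportional to the source and change $\chi_q(k)$ by a regular function which
vanishes at $k=0$. At a zero of $D(0,k)$ the solution $\psi_{\rm in}$ is a nonzero multiple
of $\psi_{\rm b}$, so the numerator is finite and nonzero. The poles of $\chi_q(k)$ are
therefore exactly the zeros of $D(0,k)$.

Two identities will be used. For real static solutions,
\begin{equation}
(jq)'=aq^2+(d+k^2m)j^2 .
\label{id1}
\end{equation}
For general $\omega$, (\ref{lin}) gives
$(\bar jq)'=a|q|^2+d|j|^2+m(k\bar jZ-\bar\omega\bar Zq)$. We multiply by $\omega$ and
use $k\bar j=\bar Z-\bar\omega\bar q$ to obtain
\begin{equation}
\big(\Im(\omega\bar jq)\big)'=\Im\omega\,\big(a|q|^2+d|j|^2+m|Z|^2\big).
\label{id2}
\end{equation}
For a source-free solution, $\Im(\omega\bar jq)=\Im(\bar jZ)$ vanishes at the boundary.
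If $\Im\omega>0$, it also vanishes at the horizon by (\ref{in}). Every growing mode thus
satisfies
\begin{equation}
\int_{u_T}^\infty\dd u\,\big(a|q|^2+d|j|^2+m|Z|^2\big)=0 .
\label{energy}
\end{equation}

\subsection{Susceptibility below the critical chemical potential}

For a subcritical solution $a\ge0$. Equation (\ref{energy}) then forces
$j=Z=0$, and hence $q=0$. So there is no growing mode.

For the static incoming solution, $jq$ vanishes at the horizon and $(jq)'>0$ near it.
By (\ref{id1}), $jq$ is positive for $u>u_T$ and never decreases. It cannot tend to zero at
the boundary, as it would for a source-free solution. Hence $D(0,k)\neq0$ for all
$k\ge0$, and $\chi_q(k)$ has no real pole.

To derive (\ref{bound}), set $k=0$ and $y=q/j$, so that $\chi_q(0)=\beta y(\infty)$.
From (\ref{static}) and (\ref{acd}),
\begin{equation}
y'=d-2cy-ay^2=\frac{\beta}{S^3}
\left[G\Big(\frac1f-y^2\Big)+\frac{(Q-Jy)^2}{f}\right]
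\ \ge\ \frac{\beta G}{S^3}\,(1-y^2).
\end{equation}
Since $y\to+\infty$ at the horizon, Gronwall's inequality gives $y>1$ for all $u$. Using
$S\ge\sqrt G$, we then find
\begin{equation}
({\rm arccoth}\,y)'=\frac{y'}{1-y^2}\le\frac{\beta}{\sqrt G}.
\end{equation}
Integration from the horizon to the boundary gives (\ref{bound}). This completes the
proof of (i).

At $\mu=0$, the ratio $\beta/\chi_q$ is the velocity of the chiral magnetic wave.
Kharzeev and Yee found that it approaches one at strong field~\cite{KY}, in agreement
with (\ref{bound}).

\subsection{Susceptibility above the critical chemical potential}

Now let the solution be supercritical. Write the static incoming solution as
$(j,q)=\rho\,(\sin\theta,\cos\theta)$ with $\theta(u_T)=0$. Then
\begin{equation}
\theta'=a\cos^2\theta+2c\sin\theta\cos\theta-(d+k^2m)\sin^2\theta .
\end{equation}
At a zero of $q$ we have $\theta'<0$. So $\theta$ can cross an odd multiple of $\pi/2$ only
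downward.

With $K=\int_{u_T}^uc\,\dd v$, the function $\tilde q=\ee^Kq$ satisfies
\begin{equation}
\left(\frac{\ee^{-2K}}{d+k^2m}\,\tilde q'\right)'-a\,\ee^{-2K}\tilde q=0 .
\end{equation}
Take a compact interval on which $a<0$. There the first coefficient is
${\cal O}(k^{-2})$, while $-a\,\ee^{-2K}$ is bounded below by a positive constant. By the
Sturm comparison theorem, the number of zeros of $q$ in this interval tends to infinity
with $k$. If $u_1$ is a point beyond which $a>0$, we conclude that
$\theta(u_1)\to-\infty$ as $k\to\infty$.

For the source-free solution, $j_{\rm b}q_{\rm b}$ increases on $[u_1,\infty)$ by
(\ref{id1}) and tends to zero. Its angle $\theta_{\rm b}(u_1)$ therefore lies in
$(-\pi/2,0)$ for all $k$. Since
\begin{equation}
D(0,k)=\rho\,\rho_{\rm b}\sin(\theta-\theta_{\rm b})\big|_{u_1},
\end{equation}
the function $D(0,k)$ has arbitrarily large zeros. The zeros are isolated, by analyticity
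in $k^2$ and by the nonvanishing derivative found in (\ref{dD}) below. We label the positive
ones $k_1<k_2<\cdots$.

\subsection{Growing modes}

Let $\psi_0=(j_0,q_0)$ be the incoming solution at $(\omega,k)=(0,k_n)$, and put
$q_\infty=q_0(\infty)$. Thus $\psi_{\rm b}=\psi_0/q_\infty$ at this point.

Under a variation of $\omega$ and $k$, both $\delta\psi=\delta\psi_{\rm in}$ and
$\delta\psi=q_\infty\delta\psi_{\rm b}$ satisfy
\begin{equation}
[\psi_0,\delta\psi]'=2km\,j_0\,(j_0\,\delta k+q_0\,\delta\omega).
\end{equation}
The boundary values follow from (\ref{in}) and from $j_{\rm b}(\infty)=-\omega/k$:
\begin{equation}
[\psi_0,\delta\psi_{\rm in}]_{u_T}=\frac{km_0+i/4\pi T}{d_0+k^2m_0}\,\delta\omega,\qquad
[\psi_0,q_\infty\delta\psi_{\rm b}]_\infty=\frac{q_\infty^2}{k}\,\delta\omega .
\end{equation}
Since $q_\infty\delta D=[\psi_0,q_\infty\delta\psi_{\rm b}]-[\psi_0,\delta\psi_{\rm in}]$,
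we obtain
\begin{equation}
q_\infty\,\delta D=(\Lambda-i\Gamma)\,\delta\omega-I\,\delta(k^2),
\label{dD}
\end{equation}
where
\begin{gather}
I=\int_{u_T}^\infty mj_0^2\,\dd u>0,\qquad
\Gamma=\frac{1}{4\pi T\,(d_0+k^2m_0)}>0,\nonumber\\
\Lambda=\frac{q_\infty^2}{k}-\frac{km_0}{d_0+k^2m_0}-2k\int_{u_T}^\infty mj_0q_0\,\dd u .
\end{gather}
The integrals converge because $j_0={\cal O}(x)$ at the horizon and
$mj_0={\cal O}(u^{1-\gamma})$ at the boundary. With $\delta\omega=0$, equation (\ref{dD})
also holds at a zero located at $k=0$.

Equation (\ref{dD}) shows that the poles of $\chi_q(k)$ are simple. It also shows that exactly
one quasinormal frequency passes through $\omega=0$ at $k=k_n$. Since $\Lambda$ is real,
\begin{equation}
\Im\frac{\dd\omega}{\dd k}\bigg|_{k_n}=\frac{2k_nI\,\Gamma}{\Lambda^2+\Gamma^2}>0 .
\end{equation}
Each pole is therefore the threshold of a growing mode.

We next show that these modes stay in the upper half plane. First, there is no mode at
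real $\omega\neq0$. For such $\omega$, (\ref{id2}) says that $\Im(\bar jq)$ is constant. It
vanishes at the boundary, whereas (\ref{in}) gives the value $\omega\Gamma\ne0$ at the horizon.

Second, no growing mode can escape to infinity at finite $k$. Let ${\cal I}$ be a compact
interval in $(u_T,\infty)$ containing the ergoregion. By (\ref{energy}),
\begin{equation}
\int_{u_T}^\infty\big(d|j|^2+m|Z|^2\big)\,\dd u\le C_1\int_{\cal I}|q|^2\,\dd u .
\end{equation}
On ${\cal I}$ the functions $d$ and $m$ are bounded below, and
$|\omega|^2|q|^2\le2|Z|^2+2k^2|j|^2$. Combining these estimates gives
$|\omega|^2\le C_2(1+k^2)$, where $C_1$ and $C_2$ depend only on the background.

By the argument principle, the number of zeros of $D$ with $\Im\omega>0$ is constant between
successive $k_n$ and increases by one at each $k_n$. There are thus at least $n$ growing
modes for $k>k_n$. This completes the proof of (ii).

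\subsection{Implication for the critical end point}

A first order transition between homogeneous states requires two solutions with the same
$\mu$. By section~\ref{sec:bg} this is possible only for $\mu>\mu_c$, where both are
unstable. The same holds for two solutions with the same density, which requires $n>n_c$.
At a CEP $\chi_q(0)$ diverges, and by (i) this also requires $\mu>\mu_c$. These branes
therefore have no first order transition between stable homogeneous states, and no stable
homogeneous CEP.

The homogeneous equations can still have a point with $D(0,0)=0$, as they do in~\cite{PRS}.
Near such a point, (\ref{chi}) and (\ref{dD}) give
\begin{equation}
\frac1{\chi_q(k)}\simeq\frac1{\chi_q(0)}-\frac{I}{\beta q_\infty^2}\,k^2 .
\label{OZ}
\end{equation}
At an ordinary critical point the coefficient of $k^2$ is positive and determines the
correlation length. Here it is negative. When $\chi_q(0)\to+\infty$, the first pole moves
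to $k_1^2\simeq\beta q_\infty^2/(I\chi_q(0))\to0$. Near the would-be CEP the instability thus
extends to arbitrarily long wavelengths, and it cannot be attributed to the short distance
behavior of the DBI action.

\section{Quark number susceptibility in D3/D7 and D4/D8}

For the massless D7-branes with the trivial embedding used in~\cite{KMSTT}, there is no CS
term in (\ref{Lag}). Then $J=0$ and $E=Q_h/\sqrt{G+Q_h^2}<1$. Written for
$\delta A_t=j/\beta$, the static equations (\ref{static}) have a regular limit as
$\beta\to0$, and the argument following (\ref{id1}) applies unchanged. The susceptibility
of this embedding has no real pole at any $T>0$, $\mu$ and $B$. Its growth at low temperature
is not the precursor of a singularity.

We turn to the straight D8-branes. We measure lengths in units of the curvature radius
$R_{\rm D4}$, absorb $2\pi\alpha'$ in the gauge field, and drop the overall normalization of the
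action, which is fixed by the physical value of $\beta$. Then~\cite{BLL,LL}\footnote{We use
the CS coefficient $N_c/24\pi^2$ of \cite{PRS,KY}, which reproduces the anomaly. The coefficient
printed in appendix B of \cite{KMSTT} is half of this.}
\begin{equation}
G=u^5+b^2u^2,\qquad f=1-\frac{u_T^3}{u^3},\qquad h=\frac1{u^3},\qquad\beta=3b,
\end{equation}
with $b=2\pi\alpha'B$ and $u_T=(4\pi TR_{\rm D4}/3)^2$. We also define
\begin{equation}
\ell=\frac{R_{\rm D4}^3}{2\pi\alpha'},\qquad
\hat b=\frac{b}{u_T^{3/2}}=\frac{B}{\ell\,(4\pi T/3)^3}.
\end{equation}

The integral in (\ref{Theta}) gives $\beta/\chi_0=2\,{\rm arcsinh}\,\hat b$. In physical
units, the bound (\ref{bound}) becomes
\begin{equation}
\chi_q(T,\mu,B)\ \ge\ \frac{N_cN_fB}{2\pi^2}\,
\frac{1+2\hat b^2}{2\hat b\sqrt{1+\hat b^2}}\qquad(\mu\le\mu_c).
\end{equation}
The right side interpolates between the $T^3$ behavior found at $B=0$ in~\cite{KMSTT} and
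the LLL value.

With $v=u/u_T$, the condition $\Theta>1$ means that for some $v>1$,
\begin{equation}
\hat b^2\,(8v^2-10v-1)>v^3(v^2+v+1).
\end{equation}
The threshold is therefore
\begin{equation}
\hat b_*^2=\frac{v_*^3\,(v_*^2+v_*+1)}{8v_*^2-10v_*-1},\qquad
8v_*^4-8v_*^3-9v_*^2-8v_*-1=0 .
\end{equation}
The quartic is the condition for the ratio to be stationary. It has a single positive root,
$v_*\simeq1.892$, and so
\begin{equation}
B_*(T)\simeq2.242\ \ell\left(\frac{4\pi T}{3}\right)^3 .
\label{Bstar}
\end{equation}
For $B\le B_*$ the susceptibility has no real pole at any density. For $B>B_*$ no homogeneous
chirally symmetric state is stable at $\mu>\mu_c(T,B)$.

In the opposite regime $\hat b\to\infty$, we show in appendix~\ref{app:B} that
\begin{equation}
\mu_c\ \to\ \frac{18+7\sqrt6}{15}\left(\frac{8+12\sqrt6}{25}\right)^{1/3}(\ell B^2)^{1/3}
\simeq2.680\,(\ell B^2)^{1/3}.
\label{muc0}
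\end{equation}
We also show that $n-\beta\mu\to0$ on the whole subcritical branch in this limit. At low
temperature the stable branch is thus the LLL state, and the phase interpreted in~\cite{PRS}
as populating higher Landau levels is unstable.

In the rescaled units, the LLL state becomes unstable at $n_c=3b\mu_c\simeq8.04\,b^{5/3}$. If
we lower the field at $n=1$, this happens at $b\simeq0.286$. The zero temperature transition
of~\cite{LL} at the same density is at $b\simeq0.19$, well inside the unstable region.

\section{Summary}

We determined where the quark number susceptibility of chirally symmetric DBI-CS probe branes
diverges at finite $T$, $\mu$ and $B$. It has a real pole if and only if the radial electric
field exceeds its critical value somewhere, and this occurs at high density if and only if
$\Theta>1$. Below $\mu_c$ the susceptibility obeys (\ref{bound}). Above $\mu_c$ every homogeneous
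state is unstable to a modulation of the quark density along the field. The LLL transition of the
D4/D8 model and its end point are preempted by this instability, whose boundary has the limits
(\ref{Bstar}) and (\ref{muc0}).

We close with the limitations of these results. We worked in the probe approximation and with a
fixed chirally symmetric embedding. We do not exclude a CEP caused by backreaction, as
in~\cite{DGR}, or one associated with chiral symmetry breaking. In the D4/D8 model, whether the
deconfined symmetric phase is favored depends on the Kaluza-Klein scale and the brane separation.

Stability below $\mu_c$ was shown only in the longitudinal sector. Transverse helical
modes~\cite{OP,FM} can become unstable earlier, and they do so at $B=0$. This can only reduce
the stable region and does not affect the absence of a stable homogeneous CEP.

Since $D(0,k)\ne0$ for all $k$ at $\mu_c$, the first pole $k_1$ tends to infinity as
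$\mu\to\mu_c$ from above. Stringy corrections therefore matter very close to the threshold. At
fixed rescaled $\mu>\mu_c$, the rescaled momentum $k_1$ is independent of the 't~Hooft coupling,
so this window shrinks at strong coupling. Finally, we have not constructed the modulated state
in which the instability ends.

\appendix

\section{Solutions near the horizon and the boundary}
\label{app:A}

For the background, put $x=u-u_T$ and $J=xY$. The integrated form of (\ref{bg}) is
\begin{equation}
Y=\frac\beta x\int_0^x\frac QS\,\dd x',\qquad
Q=Q_h+\beta\int_0^x\frac{x'}{f}\,\frac YS\,\dd x' .
\end{equation}
Here $x/f$ is analytic, and $S$ depends on $Y$ only through $x(x/f)Y^2$. For small $\epsilon$,
these equations define a contraction in the norm $\epsilon\sup|Y|+\sup|Q|$ on a sufficiently
small interval or complex disc. The regular solution is thus unique and analytic in $x$
and $Q_h$.

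It follows that $a$ and $c$ are analytic at the horizon, while $d$ and $m$ have simple poles
with residues
\begin{equation}
d_0=\frac{\beta}{f'S}\bigg|_{u_T},\qquad m_0=\frac{hS}{\beta f'}\bigg|_{u_T}.
\end{equation}
The system (\ref{lin}) has a regular singular point with residue matrix
\begin{equation}
\begin{pmatrix}-\omega km_0&-\omega^2m_0\\ d_0+k^2m_0&\omega km_0\end{pmatrix}.
\end{equation}
Its eigenvalues are $\pm i\omega/4\pi T$, and (\ref{in}) contains the eigenvector for the lower
sign. The Frobenius recursion is singular only at $\omega=-2\pi iTN$ with $N=1,2,\dots$.
Hence $\psi_{\rm in}$ is analytic for $\Im\omega>-2\pi T$, including $\omega=0$.

At large $u$, (\ref{UV}) gives $a,c,d={\cal O}(u^{-p})$ and $m={\cal O}(u^{p-\gamma})$. For $k>0$
we use the variables $Z$ and $q$, with $j=(Z-\omega q)/k$. The source-free solution satisfies
\begin{align}
Z(u)&=-\int_u^\infty\big[k(cj+aq)+\omega(dj-cq)\big]\dd v,\nonumber\\
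q(u)&=1-\int_u^\infty\big[dj-cq+kmZ\big]\dd v .
\end{align}
Consider the norm $\sup_{u\ge u_1}(\epsilon\,u^{p-1}|Z|+|q|)$. The map from $q$ to $Z$ has norm
${\cal O}(\epsilon)$, and the map from $Z$ to $q$ through $m$ has norm
${\cal O}(u_1^{2-\gamma}/\epsilon)$. The remaining terms are ${\cal O}(u_1^{1-p})$. Taking
$\epsilon$ small and then $u_1$ large gives a contraction, locally uniformly in $(\omega,k)$.
This defines $\psi_{\rm b}$ and shows that it is analytic.

At $\omega=0$ the same construction with $j$ in place of $Z$ is analytic in $k^2$. Since
\begin{equation}
\int^\infty\dd u\,|a(u)|\int^u\dd v\,(d+k^2m)<\infty,
\end{equation}
every static solution has a finite limit $j(\infty)$ and satisfies $q=o(u^{p-1})$. Evaluating the
Wronskian at the boundary then gives $D(0,k)=j_{\rm in}(\infty)$.

\section{Low temperature limit of $\mu_c$ in the D4/D8 model}
\label{app:B}

The background equations are invariant under a scaling in which $u$ and $\mu$ have weight one,
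$b$ has weight $3/2$, and $Q$ and $J$ have weight $5/2$. We may thus set $b=1$, so that
$\beta=3$, and let $u_T\to0$. A subcritical solution has $J\le3(u-u_T)$.

We first bound $\Delta$. Let $\bar G=G(2u_T)=4u_T^2(1+8u_T^3)$. Applying (\ref{Jlow}) at $u=2u_T$
and using $J\le W\le\sqrt{\bar G}$, we find
\begin{equation}
\frac{Q_h}{\sqrt{\bar G+Q_h^2}}\le\frac{\sqrt{\bar G}}{3u_T}\to\frac23 .
\end{equation}
Hence $Q_c={\cal O}(u_T)$. Equation (\ref{Delta}) then gives
\begin{equation}
\Delta\le Q_c^2+27u_T^3\int_{u_T}^\infty\frac{u^2\,\dd u}{(u^2+uu_T+u_T^2)^2}
\le Q_c^2+27u_T^2\ \to\ 0 .
\label{Dsmall}
\end{equation}
Since $\Delta(\infty)=n^2-\beta^2\mu^2$, we have $n-\beta\mu\to0$ on the subcritical branch.

By (\ref{Jbound}), the ratio $J/W$ vanishes at the horizon and at the boundary, and its maximum
is continuous in $Q_h$. The solution at $Q_c$ therefore touches $W$ at some point $u_m$. There
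$E=1$ and $J'=W'$, so that
\begin{equation}
W'(u_m)=3,\qquad W(u_m)\le3(u_m-u_T).
\label{touch}
\end{equation}

With $t=u_T/u$ we have $W=u\sqrt{1-t^3}\sqrt{1+u^3}$. The inequality in (\ref{touch}) implies
$1+t+t^2\le9(1-t)$, and so $t<3/4$. For $t<3/4$ and $u\le1/2$,
\begin{equation}
W'=\sqrt{1+u^3}\,\frac{1+t^3/2}{\sqrt{1-t^3}}+\frac{3u^3\sqrt{1-t^3}}{2\sqrt{1+u^3}}<2 .
\end{equation}
Hence $u_m>1/2$. The inequality in (\ref{touch}) also gives $u_m<3$ for small $u_T$.

On $[1/2,3]$, the function $W$ and its derivative converge uniformly to those of
$u\sqrt{1+u^3}$. So $u_m$ tends to the unique point $u_0$ where the limiting slope is three.
With $s=\sqrt{1+u_0^3}$, this condition reads
\begin{equation}
5s^2-6s-3=0,\qquad s=\frac{3+2\sqrt6}{5}.
\end{equation}

For $u\ge u_m$ the function $J$ is bounded away from zero. By (\ref{Dsmall}),
\begin{equation}
\frac{J'}{J}=\frac3J\sqrt{\frac{J^2/f+\Delta}{G+\Delta}}=\frac{3}{\sqrt G}\,\big(1+o(1)\big)
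\end{equation}
uniformly in $u$. Integrating from $u_m$ to the boundary, we obtain
\begin{equation}
3\mu_c\ \to\ u_0s\,\exp\left(\int_{u_0}^\infty\frac{3\,\dd u}{u\sqrt{1+u^3}}\right)
=u_0s\,\frac{s+1}{s-1}.
\end{equation}
Here $(s+1)/(s-1)=2+\sqrt6$ and $u_0^3=(8+12\sqrt6)/25$. Restoring $b$ and the physical units gives
(\ref{muc0}).

\end{document}
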